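\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Scalar conservation laws on hypersurfaces moved by a bulk Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a scalar conservation law on a closed hypersurface whose velocity is an unknown of the problem. The hypersurface separates two Stokes fluids, and the conserved density determines the surface tension through an arbitrary smooth nonincreasing equation of state. There is no surface diffusion. In every dimension, and for all bounded initial densities with a positive lower bound, we construct an entropy solution which exists until the geometry of the interface degenerates. For nearly round drops with nearly constant tension it exists for all times. The surface tension turns out to be continuous at positive times. Hence shocks can only connect states of equal tension, and a strictly decreasing equation of state rules them out.
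\end{abstract}
\maketitle

\section{Introduction}
Material which is bound to the interface between two fluids is carried along by the fluids, and it acts back on them by changing the surface tension. Surfactants on drops are the standard example \cite{SL}. Diffusion along the interface is often so weak that it is neglected. The density then obeys a first order conservation law on a surface which is itself unknown.

Let $\Gamma(t)\subset\R^{n+1}$, $n\ge1$, be closed hypersurfaces with outer normal $\nu$ and normal velocity $V$, and let $G_T=\bigcup_{0<t<T}\Gamma(t)\times\{t\}$. We consider the problem
\begin{align}
\dot u+u\nabla_\Gamma\cdot v+\nabla_\Gamma\cdot f(\cdot,u)=0,\qquad V&=v\cdot\nu&&\text{on }G_T,\label{pde}\\
-\mu_0\Delta v+\nabla\pi=\nabla\cdot\big(\sigma(u)(I-\nu\otimes\nu)\delta_{\Gamma(t)}\big),\qquad\nabla\cdot v&=0&&\text{in }\R^{n+1},\label{stokes}
\end{align}
with $v\to0$ at infinity, $\Gamma(0)=\Gamma_0$ and $u(\cdot,0)=u_0$. Here $\dot u$ is the material derivative along $v$, the flux $f$ is tangential, and $\delta_\Gamma$ is the surface measure. The force in \eqref{stokes} consists of the capillary force and the Marangoni force $\nabla_\Gamma\sigma(u)$. The tension $\sigma$ is nonincreasing. It may be constant on intervals, as happens when a surfactant saturates.

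Our main result is Theorem \ref{existence}. For $u_0\in L^\infty$ with a positive lower bound, and without any smallness condition, it gives an entropy solution up to the first time at which the interface degenerates as an embedded $C^{1,\gamma}$ hypersurface, for every $\gamma>\frac12$. Thus singularities of the density alone never stop the evolution. Moreover $\sigma(u)$ is continuous for $t>0$, whatever the flux is. Theorem \ref{global} gives global existence for nearly round drops. We assume equal viscosities in the two phases, and we do not prove uniqueness.

For a prescribed smooth velocity, existence and uniqueness for the conservation law in \eqref{pde} were proved by Dziuk, Kr\"oner and M\"uller \cite{DKM}, who also suggested to let the velocity be determined by PDEs in the bulk. We refer to \cite{BL} for fixed manifolds, to \cite{LM} for time dependent metrics, to \cite{GM} for finite volume schemes and to \cite{CZ} for random forcing. In all these works the geometry is given. Free interfaces with diffusing surfactant are treated in classes of regular solutions in \cite{BPS} and \cite{KT}. Stokes flow with constant tension is studied in \cite{MP}, and the related Peskin problem for elastic interfaces in \cite{MRS}, \cite{GKMS}, \cite{CHN}. On a flat interface with $f=0$ and linear $\sigma$, the system reduces to a nonlocal equation of order one \cite{TSJ}, whose bounded solutions are H\"older continuous \cite{CV}. Continuity of the temperature in a nonlocal Stefan problem is proved in \cite{ACM}, and entropy solutions for nonlocal diffusion without a self-induced drift are studied in \cite{Al}, \cite{CJ}. We know of no earlier existence result for \eqref{pde}, \eqref{stokes} on a free interface which allows shocks.

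The method of \cite{DKM} rests on total variation estimates, which use two derivatives of $v$. Here the energy controls only half a derivative of $v$ on $\Gamma$. So $\nabla_\Gamma\cdot v$ is a distribution, and the theory of DiPerna and Lions \cite{DL} does not apply either. In addition, the unknown $\sigma(u)$ is the leading coefficient in the equation for the interface.

Sections 2 to 4 contain the notation, a boundary integral form of the problem and the notion of an entropy solution. A parabolic regularization is introduced in Section 5. In Section 6 we estimate the modulus of continuity of the tension and the $C^{1,\alpha}$ norm of the interface, and in Section 7 the curvature. Section 8 proves strong convergence of the densities. There the entropy dissipated in the bulk makes up for the missing regularity of $v$. The two theorems follow in Sections 9 and 10.

\section{Notations and basic relations}
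Throughout we put $d=n+1$, $\alpha=\frac9{10}$ and $p=-\sigma$, so that $p$ is nondecreasing. We write $\sigma(y)$, $p(y)$ for $\sigma(u(y,t))$, $p(u(y,t))$. By $\zeta$ we denote a smooth radially nonincreasing function which equals $1$ on $B_1$ and is supported in $B_2$.

\begin{assumptions}\label{ass}
The hypersurface $\Gamma_0$ is smooth, closed, connected and embedded. We have $u_0\in L^\infty(\Gamma_0)$ and $\operatorname{ess\,inf}u_0>0$. The function $\sigma\in C^\infty((0,\infty))$ is nonincreasing with $0<\inf\sigma\le\sup\sigma<\infty$. The flux is $f=\Omega(x,t,u)\nu$, where $\Omega$ is a smooth antisymmetric matrix with $\sum_i\partial_{x_i}\Omega_{ij}=0$, which is bounded together with its derivatives for $u$ in compact sets.
\end{assumptions}

On every hypersurface such a flux is tangential and, for fixed $u$, divergence free, as is required in \cite{DKM}. For $n=2$ the fluxes $\nu\times\nabla h(x,t,u)$ used there are of this form.

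\subsection{Geometry}
We write $H=\nabla_\Gamma\cdot\nu$ and $\nu_x=\nu(x)$. For $0<\gamma\le1$ let
\[
\|\Gamma\|_\gamma=|\Gamma|+\sup_{x\ne y\in\Gamma}\Big(\frac{|\nu_x-\nu_y|}{|x-y|^\gamma}+\frac{|(y-x)\cdot\nu_x|}{|x-y|^{1+\gamma}}\Big).
\]
This quantity controls the area, the $C^{1,\gamma}$ regularity and the distance from self-contact. By the Arzel\`a--Ascoli theorem the connected $\Gamma$ with $\|\Gamma\|_\alpha\le N$ form, up to translations, a compact set for the Hausdorff distance. On this set Hausdorff convergence implies $C^{1,\gamma}$ convergence, and $\|\cdot\|_\gamma$ is continuous, for all $\gamma<\alpha$.

We call $\Gamma$ \emph{$(\kappa,\rho)$-flat} if $|\nu_x-\nu_y|\le\kappa$ and $|(y-x)\cdot\nu_x|\le\kappa|x-y|$ whenever $|x-y|\le\rho$. We always take $\rho\le1$ and $\kappa$ small in terms of $n$. Then $\Gamma\cap B_{\rho/2}(x)$ is a single graph with slope at most $C\kappa$ for each $x\in\Gamma$.

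A \emph{chart} consists of a time interval and a cylinder in which, after a rigid motion, $\Gamma(t)$ is a graph $X(y,t)=(y,w(y,t))$. In a chart we identify $y$ with $X(y,t)$, we put $J=(1+|\nabla w|^2)^{1/2}$, and $v'$ denotes the first $n$ components of a vector $v$.

\subsection{Nonlocal operators}
With $z=y-x$ we define
\[
\Lambda g(x)=\pv\int_\Gamma\frac{g(x)-g(y)}{|z|^d}\,dy,\qquad
\E(g,\psi)=\frac12\int_\Gamma\int_\Gamma\frac{(g(x)-g(y))(\psi(x)-\psi(y))}{|z|^d}.
\]
Then $\int_\Gamma\psi\Lambda g=\E(g,\psi)$ for smooth functions. We split $\Lambda=\Lambda^{<\ell}+\Lambda^{>\ell}$ by inserting the factors $\zeta(z/\ell)$ and $1-\zeta(z/\ell)$. On $\R^n$ the operator $\Lambda$ is denoted by $\Lambda_0$. It is a positive multiple of $(-\Delta)^{1/2}$. For $\beta\ne\frac12$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big\|\int_{r_1<|z|<r_2}\frac{|g(y)-g(x)|}{|z|^{d-\beta}}\,dy\Big\|_{L^2(\Gamma)}\le C\big(r_1^{\beta-1/2}+r_2^{\beta-1/2}\big)\E(g,g)^{1/2}.
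\end{equation}

\section{Derivation of the equations on the surface}
In this section $\Gamma$ and $u$ are smooth. After scaling $\sigma$ we may assume $\mu_0=1/(2|S^n|)$. We solve \eqref{stokes} with the Oseen tensor. Since this tensor is divergence free, only the part $-\sigma\nu\otimes\nu$ of the stress contributes, and we obtain
\begin{equation}\label{v}
v(x)=\int_\Gamma\sigma(y)\Phi(z,\nu_y)\,z\,dy,\qquad\Phi(z,\nu)=\frac1{|z|^d}-d\,\frac{(z\cdot\nu)^2}{|z|^{d+2}},\qquad z=y-x.
\end{equation}
On $\Gamma$ the integral is a principal value. There is no jump term, because $\Phi(z,\nu)z$ has integral zero over each hyperplane orthogonal to $\nu$. By $v_r$ we denote the smooth field on $\R^d$ which is obtained by inserting $1-\zeta(z/r)$ in \eqref{v}. Testing \eqref{stokes} with $v$ gives
\begin{equation}\label{bulk}
\mu_0\int_{\R^d}|\nabla v|^2=-\int_\Gamma\sigma\,\nabla_\Gamma\cdot v.
\end{equation}

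\begin{lemma}\label{divlemma}
Let $a_x=z\cdot\nu_x/|z|$ and $a_y=z\cdot\nu_y/|z|$. Then
\begin{equation}\label{div}
\nabla_\Gamma\cdot v=\Lambda p(u)+B,\qquad B(x)=\int_\Gamma\frac{k_1\sigma(y)+k_2\sigma(x)}{|z|^d}\,dy,
\end{equation}
where $k_1=d(d+2)a_x^2a_y^2-d(a_x^2+a_y^2+2a_xa_y\,\nu_x\cdot\nu_y)$ and $k_2=1-\nu_x\cdot\nu_y+d\,a_xa_y$. For $\gamma>\frac12$ the function $B$ is bounded in terms of $\sup\sigma$ and $\|\Gamma\|_\gamma$.
\end{lemma}
\begin{proof}
Let $\theta(z)=1-\zeta(z/r)$. The field $\Phi z$ is divergence free for $z\ne0$, and
$\Phi+(z\cdot\nu_x)\,\nu_x\cdot\nabla_z\Phi=(1+k_1)|z|^{-d}$. Since $a_x,a_y=O(|z|)$, we get for $r\to0$
\begin{align*}
\nabla_\Gamma\cdot v_r&=\int_\Gamma\sigma(y)\Big(\theta\,\frac{1+k_1}{|z|^d}-\Phi\,(1-a_x^2)\,z\cdot\nabla\theta\Big)\\
&=\Lambda p+\int_\Gamma\frac{k_1\sigma(y)}{|z|^d}+\sigma(x)\int_\Gamma\frac{\theta-z\cdot\nabla\theta}{|z|^d}+o(1).
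\end{align*}
Now let $Y=\theta z|z|^{-d}$. The field $(\nu_x\cdot\nabla)Y-\nu_x\nabla\cdot Y$ is divergence free, so its flux through $\Gamma$ vanishes:
\[
\int_\Gamma\big(\theta\,(\nu_x\cdot\nu_y-d\,a_xa_y)-z\cdot\nabla\theta\,(\nu_x\cdot\nu_y-a_xa_y)\big)|z|^{-d}=0.
\]
Hence $\int_\Gamma(\theta-z\cdot\nabla\theta)|z|^{-d}\to\int_\Gamma k_2|z|^{-d}$. The bound for $B$ follows from $|k_1|+|k_2|\le C\min\{1,\|\Gamma\|_\gamma^2|z|^{2\gamma}\}$.
\end{proof}

\section{Definition of entropy solutions}
In view of \eqref{div} we put $\langle\nabla_\Gamma\cdot v,\psi\rangle=\E(p(u),\psi)+\int_\Gamma B\psi$. For a convex $\eta\in C^2((0,\infty))$ let $q(\cdot,u)=\int^u\eta'(\xi)f_u(\cdot,\xi)\,d\xi$ and $\Theta(u)=u\eta'(u)-\eta(u)$. Note that $\Theta$ is nondecreasing.

\begin{definition}\label{entropy}
A triple $(\Gamma,u,v)$ is an \emph{entropy solution} of \eqref{pde}, \eqref{stokes} on $[0,T^*)$ if the following holds for every $T<T^*$.
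\begin{enumerate}
\item[(a)] $\Gamma(0)=\Gamma_0$, the set $\overline{G_T}$ is covered by charts with Lipschitz continuous $w$, and $\sup_{[0,T]}\|\Gamma(t)\|_\gamma<\infty$ for some $\gamma>\frac12$.
\item[(b)] $u>0$, both $u$ and $1/u$ belong to $L^\infty(G_T)$, and $\int_0^T\E(p(u),u)<\infty$.
\item[(c)] $v\in L^2(0,T;H^1_{loc}(\R^d))$ is the decaying solution of \eqref{stokes}, and its trace satisfies $V=v\cdot\nu$.
\item[(d)] For all convex $\eta$ and all $0\le\varphi\in C_c^\infty(\R^d\times[0,T))$,
\begin{equation}\label{ent}
\int_0^T\!\!\int_{\Gamma(t)}\big(\eta(u)(\varphi_t+v\cdot\nabla\varphi)+q(\cdot,u)\cdot\nabla\varphi\big)-\int_0^T\langle\nabla_\Gamma\cdot v,\Theta(u)\varphi\rangle+\int_{\Gamma_0}\eta(u_0)\varphi(\cdot,0)\ge0.
\end{equation}
\end{enumerate}
\end{definition}

This is the entropy condition of \cite{DKM}, with a weak interpretation of the term which contains $\nabla_\Gamma\cdot v$. That term converges absolutely by (b) and \eqref{CS}, since $\E(p(u),p(u))\le C\E(p(u),u)$. The choices $\eta=\pm u$ show that $u$ is a weak solution.

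\section{The regularized problem}
For $0<\eps<1$ we choose smooth $u_{0\eps}\to u_0$ in $L^1(\Gamma_0)$ with the same upper and lower bounds as $u_0$ and with $|\nabla_\Gamma u_{0\eps}|\le\eps^{-1/2}$. We let the points of $\Gamma$ move with velocity $v-\eps H\nu$, where $v$ is given by \eqref{v}, and we solve
\begin{equation}\label{reg}
\dot u+u(\Lambda p(u)+B)+f_u\cdot\nabla_\Gamma u=\eps\Delta_\Gamma u,\qquad u(\cdot,0)=u_{0\eps}.
\end{equation}
The dot now refers to the modified velocity.

\begin{lemma}\label{local}
The regularized problem has a smooth solution $(\Gamma_\eps,u_\eps,v_\eps)$, which can be continued as long as $\|\Gamma_\eps(t)\|_\alpha$ stays bounded. It satisfies
\begin{equation}\label{max}
\|\log u_\eps(t)\|_{L^\infty}\le\|\log u_0\|_{L^\infty}+\int_0^t\|B\|_{L^\infty}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Lambda p(u)\ge0$ at a maximum of $u$ and $\Lambda p(u)\le0$ at a minimum. This gives \eqref{max}.

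The rest is standard parabolic theory \cite{LSU}. Write $\Gamma(t)$ as a normal graph $w$ over a smooth hypersurface. Both equations contain the operator $\partial_t-\eps g^{ij}(y,w,\nabla w)\nabla_i\nabla_j$. The only other term of second order is a product of $\nabla^2w$ and $\nabla u$ in the equation for $u$, and the nonlocal terms are of lower order. So the system is triangular, and Schauder estimates with the contraction principle give a local smooth solution.

If $\|\Gamma\|_\alpha$ is bounded on a finite time interval, then so are $v\cdot\nu$, $B$ and $\log u$. Near the final time we may use a single reference hypersurface, and the $L^s$ estimates give $w\in W^{2,1}_s$ for all $s<\infty$. Furthermore $|v|\le C\log(2+\|u\|_{C^1})$ and $|\Lambda p(u)|\le C\|u\|_{C^{1,1/2}}$. By interpolation these terms are absorbed in the $W^{2,1}_s$ estimate for $u$ if $s$ is large. Schauder estimates then bound all derivatives.
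\end{proof}

The transport theorem and \eqref{reg} give, for convex $\eta$ and smooth $\varphi\ge0$,
\begin{equation}\label{regent}
\begin{split}
\frac d{dt}\int_\Gamma\eta(u)\varphi\le{}&\int_\Gamma\big(\eta(u)(\varphi_t+v\cdot\nabla\varphi)+q\cdot\nabla\varphi-\Theta(u)\varphi\,(\Lambda p+B)\big)\\
&+\eps\int_\Gamma\eta(u)\big(\Delta_\Gamma\varphi-H\nu\cdot\nabla\varphi-H^2\varphi\big),
\end{split}
\end{equation}
with equality for affine $\eta$.

\section{A priori estimates for the regularized problem}
We drop the index $\eps$ and suppose that on $[0,T]$
\begin{equation}\label{A}
0<m\le u\le M,\qquad\Gamma(t)\text{ is }(\kappa,\rho)\text{-flat},\qquad|\Gamma(t)|\le A_0,\qquad\|\Gamma(t)\|_\alpha\le N.
\end{equation}
Our aim is to improve the last bound, so the dependence of the constants matters. In this section $c$ and $C$ depend only on $n,m,M,\sigma,f$, while $C_*$ may also depend on $\kappa,\rho,A_0$ and $\|\Gamma_0\|_1$. None of them depends on $N$, $T$ or $\eps$. We take $N$ large in terms of these data and put $R=N^{-1/\alpha}$.

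For $r,r'\le R$ the formulas \eqref{v} and \eqref{div} give
\begin{equation}\label{kernel}
\begin{gathered}
|B|\le C/R,\qquad|\nabla v_r|\le C/r,\qquad|v_r-v_{r'}|\le C(1+|\log(r/r')|),\\
|v_r|\le C_*\log(1/r),\qquad|v\cdot\nu|\le C_*\log(1/R).
\end{gathered}
\end{equation}
For $x\in\Gamma$ we compare with the tangent plane, on which the kernels are odd and tangential, and find
\begin{equation}\label{odd}
\Big|\pv\int_\Gamma\zeta(z/r)\frac z{|z|^d}\Big|+\Big|\pv\int_\Gamma\zeta(z/r)\Phi z\Big|+|(v-v_r)\cdot\nu_x|\le C(r/R)^\alpha.
\end{equation}
If a moving point $x(t)$ has distance $D(t)>0$ from $\Gamma(t)$, then comparison with the touching sphere at a nearest point gives
\begin{equation}\label{dist}
D'\ge-|(v-\dot x)\cdot\nu|-n\eps/D.
\end{equation}
We apply this to fixed points on both sides of $\Gamma$. It follows that
\begin{equation}\label{haus}
\operatorname{dist}_H(\Gamma(t),\Gamma(s))\le C_*|t-s|\log(1/R)+C|t-s|^{1/2},
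\end{equation}
as long as the right hand side is small compared with $\rho$.

\subsection{Estimate of the surface tension}
Fix $x_1\in\Gamma(t_1)$ and let $x_r(t)$ solve $\dot x_r=v_r(x_r,t)$, $x_r(t_1)=x_1$. With a small constant $\tau=c$ we define
\begin{gather*}
Q_r=\{(x,t):\ \max\{0,t_1-\tau r\}\le t\le t_1,\ x\in\Gamma(t),\ |x-x_r(t)|\le r\},\\
r_0=r_0(t_1)=\min\big\{R,\max\{t_1,\eps^{3/4}\}\big\}.
\end{gather*}
Moving cylinders of this kind are used in \cite{CVa}, \cite{CV}, and our barrier is modelled on \cite{Si}. The point of the next proof is that an oscillation of $p(u)$ forces the oscillation of $u$ to decrease, also where $p$ is constant.

\begin{lemma}\label{tension}
For $0<\delta<1$ there is $\lambda_\delta\in(0,1]$, depending only on $\delta,n,m,M,\sigma,f$, such that $\osc_{Q_r}p(u)\le\delta$ for $r=\lambda_\delta r_0$, provided that $\eps$ is small in terms of these quantities and $N$.
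\end{lemma}
\begin{proof}
Let $\lambda>0$ be small, let $r_j=\lambda^{2j}r_0$, and let $m_j$ and $M_j$ be the minimum and the maximum of $u$ on $Q_{r_j}$. We show that, for a suitable $\lambda=c\delta$,
\begin{equation}\label{drop}
p(M_j)-p(m_j)>\delta,\quad\eps\le r_{j+1}\quad\Longrightarrow\quad M_{j+1}-m_{j+1}\le M_j-m_j-c\delta.
\end{equation}
This can happen at most $C/\delta$ times, which proves the Lemma.

Put $r=\lambda r_j$ and $t_*=\max\{0,t_1-\tau r\}$. By \eqref{kernel} and Gronwall's lemma, $|x_r-x_{r_j}|\le Cr\log(1/\lambda)$ on $[t_*,t_1]$. Hence $m_j\le u\le M_j$ on $S(t)=\Gamma(t)\cap B_{r_j/2}(x_r(t))$ for these times. In the same way $Q_{r_{j+1}}\subset Q_r\cap\{t\ge t_1-\tau r/2\}$. By \eqref{odd} and \eqref{dist} the distance from $x_r(t)$ to $\Gamma(t)$ needs a time $cr$ to drop from $r/2$ to $r/4$. So for small $\tau$ it is at most $r/2$ on $[t_*,t_1]$, and $\zeta_r=\zeta((x-x_r(t))/r)$ satisfies $\int_\Gamma\zeta_r\ge cr^n$.

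We use the barrier $b=M_j+\beta(t)-\mu(t)\zeta_r$ with
\[
\mu(t)=\mu_*+\frac m{2(4r)^d}\int_{t_*}^t\!\int_\Gamma\zeta_r\,\big(p(M_j)-p(u)\big),\qquad\beta(t)=\lambda+\frac{C_1}r\int_{t_*}^t(\mu+\lambda).
\]
Here $\mu_*=0$ if $t_*>0$, and $\mu_*=\min\{\tau,M_j-\sup_{S(0)}u_{0\eps}\}$ if $t_*=0$. We will fix $C_1$ first and then take $\tau\le1/(2C_1)$ and $\lambda$ small. Then $0\le\mu\le C\tau$, $\beta\le\mu/2+2\lambda$ and $m/2\le b\le2M$.

We have $u<b$ on $S(t_*)$. Suppose that $u=b$ for the first time at $x\in S(t)$. Then $|x-x_r|<2r$. The function $g=p(b)-p(u)$ is nonnegative on $S(t)$ and vanishes at $x$. Let $\mathcal G=\int_{S(t)}g(y)|z|^{-d}dy$. By \eqref{odd} we have $|\Lambda p(b)|\le C\mu/r$, and therefore
\[
\Lambda p(u)(x)+B(x)\ge\mathcal G-C(\mu+\lambda)/r.
\]
The same integral controls the drift. Indeed, writing $\sigma(u)=\sigma(b)+g$ in \eqref{v} and using \eqref{kernel} and \eqref{odd}, we get
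\[
|v(x)-v_r(x_r)|\le C+Cr\mathcal G.
\]
At $x$ we have $\dot u\ge\dot b$, $\nabla_\Gamma u=\nabla_\Gamma b$ and $\Delta_\Gamma u\le\Delta_\Gamma b$. The terms with $H$ cancel in $\dot b-\eps\Delta_\Gamma b$. Since $\eps\le r$, equation \eqref{reg} yields
\[
\beta'-\mu'\zeta_r\le-(m-C\mu)\mathcal G+C(\mu+\lambda)/r.
\]
On the other hand $b\ge M_j-\mu$ implies $\mu'\le m\mathcal G/2+C\mu/r$. For small $\tau$ we arrive at $\beta'\le C(\mu+\lambda)/r$, which is false if $C_1>C$.

Hence $u\le M_j-\mu(t)/2+2\lambda$ on $Q_r$. The same argument from below gives $u\ge m_j+\bar\mu(t)/2-2\lambda$, where $\bar\mu$ is formed with $p(u)-p(m_j)$ and $\inf_{S(0)}u_{0\eps}-m_j$. If $t_*>0$, then $\mu+\bar\mu\ge c\tau\delta$ at time $t_1-\tau r/2$. If $t_*=0$, then $r_0>t_1$ and so $r_0\le\eps^{3/4}$. In this case $\osc_{S(0)}u_{0\eps}\le C\eps^{1/4}$ and $M_j-m_j\ge c\delta$, so that $\mu+\bar\mu\ge c\delta$ at time $0$. Since $\mu$ and $\bar\mu$ are nondecreasing, \eqref{drop} follows.
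\end{proof}

\subsection{Estimate of the interface}
\begin{lemma}\label{interface}
There is $\kappa=\kappa(n,m,M,\sigma,f)>0$ with the following property. For all $\rho$ and $A_0$ there is $N=C_*$ such that, for small $\eps$, the first three conditions in \eqref{A} imply the fourth. If $1\le\sigma\le1+\delta_0$ with a suitable $\delta_0(n)>0$, then the bounds for $u$ are not needed, and $\kappa$ and $N$ are independent of $m,M,\sigma,f$.
\end{lemma}
\begin{proof}
By continuity in time it suffices to show that \eqref{A} implies $\|\Gamma(t_1)\|_\alpha\le N/2$ for $t_1\le T$.

\emph{Step 1. The equation in a chart.} Let $\rho'=\rho/100$. By \eqref{haus} each point of $\Gamma(t_1)$ is the centre of a chart over $B_{16\rho'}$ for the times in $[t_1-R,t_1]\cap[0,T]$, with $|w|\le C\kappa\rho$ and $|\nabla w|\le C\kappa$. There
\[
w_t=\eps(\Delta w+e_{ij}\partial_{ij}w)+\V,\qquad e_{ij}=-\partial_iw\,\partial_jw/J^2,\qquad\V=Jv\cdot\nu.
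\]
For $x\in B_{2\rho'}$ formula \eqref{v} gives
\begin{equation}\label{V}
\V(x)=\int_{B_{4\rho'}}k(x,y)\,Ew(x,y)\,dy+v^{far}(X(x))\cdot(-\nabla w(x),1).
\end{equation}
Here $\|v^{far}\|_{C^1}\le C_*$, and
\[
Ew(x,y)=w(y)-w(x)-\nabla w(x)\cdot(y-x),\qquad k(x,y)=\sigma(y)J(y)\Phi(X(y)-X(x),\nu_y)>0.
\]
Let $\tilde w=\zeta(\cdot/4\rho')w$, and extend $e$ to $\R^n$ by a cut-off outside $B_{8\rho'}$. Then $|\nabla\tilde w|+|e|\le C\kappa$, $[\nabla\tilde w]_\alpha\le CN$ and $[e]_\alpha\le C\kappa N$. For $r\le R$ we have
\begin{equation}\label{young}
\Big|\int\psi\,e_{ij}\partial_{ij}\tilde w\Big|\le C\kappa Nr^{\alpha-1}\int(|\psi|+r|\nabla\psi|).
\end{equation}
To see this, mollify $e$ and $\nabla\tilde w$ at the scales $2^{-l}r$, write the integral as a telescoping sum, and integrate by parts in the terms which contain an increment of $\nabla\tilde w$. The sum converges since $\alpha>\frac12$, and $Nr^\alpha\le1$.

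Let $\phi$ be a Schwartz function whose Fourier transform is supported in an annulus, and let $\phi_r=r^{-n}\phi(\cdot/r)$. We estimate
\[
I_r=r^{-1-\alpha}|\phi_r*\tilde w(x_1,t_1)|,\qquad x_1\in B_{\rho'/2}.
\]
Let $\delta$ be small and $K$ be large, and put $\lambda=\delta^{20}\lambda_\delta/2$. For $r>\lambda R/K$ the bound for the slope gives
\begin{equation}\label{large}
I_r\le C\kappa(K/\lambda)^\alpha N.
\end{equation}

\emph{Step 2. Removing the drift.} Let $x_0\in B_{\rho'}$ and $L\le R$. Let $\hat k$ be a kernel with
\[
|\hat k|+|x-y||\nabla_x\hat k|\le A(|y-x_0|)\,|x-y|^{-d},\qquad A(s)=A_1+A_2s^{1/20}.
\]
With integrals over $B_{4\rho'}\setminus B_{2L}(x_0)$ we define
\[
c_0=\int\hat k(x_0,y)(w(y)-w(x_0))\,dy,\qquad b_0=\int\hat k(x_0,y)(y-x_0)\,dy.
\]
For $s=|x-x_0|\le L$ we have $|Ew(x,x_0)|\le CNs^{1+\alpha}$. So replacing $\hat k(x,y)$ by $\hat k(x_0,y)$, and $Ew(x,y)$ by $Ew(x,y)-Ew(x,x_0)$, in the integral over $|y-x_0|>2L$ costs at most $CN\int_L^\infty A(l)(sl^{\alpha-2}+s^{1+\alpha}l^{-2})\,dl$. This shows
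\begin{equation}\label{far}
\int_{|y-x_0|>2L}\hat k\,Ew\,dy=c_0-b_0\cdot\nabla w(x)+O\big(NA(L)L^{\alpha-1}s\big),\qquad s\le L.
\end{equation}
The ball $B_{2L}(x_0)$ contributes $O(NA(L)L^\alpha)$. For $L<s\le\rho'$ we use these bounds with $s$ in place of $L$, which changes $c_0-b_0\cdot\nabla w(x)$ by $O(NA(s)s^\alpha\log(2s/L))$. Hence
\begin{equation}\label{all}
\int_{B_{4\rho'}}\hat k\,Ew\,dy=c_0-b_0\cdot\nabla w(x)+O\big(NA(L)L^\alpha(1+s/L)^2\big),\qquad s\le\rho'.
\end{equation}
The last term in \eqref{V} is also of the form $c_0-b_0\cdot\nabla w(x)$, up to $O(C_*s)$. From now on we include terms of this kind in $c_0$ and $b_0$. In both applications below $|c_0|+|b_0|\le C_*\log(1/L)$, and $b_0$ is continuous in $(x_0,t)$. We let $x_0(t)$ solve $\dot x_0=b_0$, $x_0(t_1)=x_1$. For large $N$ it stays in $B_{\rho'}$ during the times considered.

\emph{Step 3. The scales $r\le\lambda r_0(t_1)$.} We work on $[t_*,t_1]$ with $t_*=\max\{0,t_1-r/\delta\}$, where $r_0(t)\ge r_0(t_1)/2$. Let $\sigma_0(t)$ be the tension at $x_0(t)$. By Lemma \ref{tension} we may apply Step 2 with
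\[
L=r,\qquad\hat k=k-\sigma_0|x-y|^{-d},\qquad A(s)=C\big(\delta+\kappa+(s/\lambda_\delta r_0)^{1/20}\big).
\]
Note that $A(r)\le C(\delta+\kappa)$. The subtracted kernel produces $-\sigma_0\Lambda_0\tilde w$, up to a term like the last one in \eqref{V}. Thus, on all of $\R^n$,
\begin{gather*}
\tilde w_t+b_0\cdot\nabla\tilde w+\sigma_0\Lambda_0\tilde w-\eps\Delta\tilde w=c_0+\eps e_{ij}\partial_{ij}\tilde w+\mathcal R,\\
|\mathcal R|\le\big(C(\delta+\kappa)N+C_*\big)r^\alpha(1+|x-x_0|/r)^2.
\end{gather*}
For $|x-x_0|\le\rho'$ this is \eqref{all}. Elsewhere it follows from the crude bound $|\mathcal R|\le C_*\log(1/r)$.

We test with the solution $\psi$ of the adjoint equation $\psi_t+b_0\cdot\nabla\psi=\sigma_0\Lambda_0\psi-\eps\Delta\psi$, $\psi(\cdot,t_1)=\phi_r(x_1-\cdot)$. The coefficients depend on time only. By the Fourier transform, $\psi$ annihilates affine functions and
\[
\int(1+|x-x_0(t)|/r)^2(|\psi|+r|\nabla\psi|)\,dx\le C\exp\big(-c(r^{-1}+\eps r^{-2})(t_1-t)\big).
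\]
The contribution of the time $t_*$ to $I_r$ is at most $CNe^{-c/\delta}$ if $t_*>0$, and at most $C_*$ if $t_*=0$. With \eqref{young} we obtain
\begin{equation}\label{small}
I_r\le C(\delta+\kappa)N+C_*.
\end{equation}

\emph{Step 4. The scales $\lambda r_0(t_1)<r\le\lambda R/K$.} These scales occur only in an initial layer, where the tension may still be rough. We use the positivity of $k$ instead. Put $r'=r/\lambda$ and $L=Kr'\le R$, and note that $r'\ge\max\{t_1,\eps\}$. We apply Step 2 with $\hat k=k$ and $A=C$, and we set
\[
W(x,t)=w(x_0(t)+x,t)-w(x_0(0),0)-\nabla w(x_0(0),0)\cdot x-\int_0^tc_0.
\]
Then $|W(x,0)|\le C_*|x|^2$. By \eqref{all} we have $|W_t-\eps(\Delta W+e_{ij}\partial_{ij}W)|\le CNL^\alpha$ on $B_{3L}$. Mollification at the scale $r'$ with an even kernel changes $W$ by $O(Nr'^{1+\alpha})$, and by \eqref{young} the mollified viscous term is $O(\eps Nr'^{\alpha-1})$. Hence
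\[
|W|<a_0L\quad\text{on }B_{2L}\times[0,t_1],\qquad a_0=C_*L+CNr'L^{\alpha-1}.
\]
If the constants in $a_0$ are large enough, then \eqref{far} gives, for $|x|\le L$ and in the shifted coordinates,
\[
\Big|W_t-\eps(\Delta W+e_{ij}\partial_{ij}W)-\int_{B_{2L}}k\,EW\,dy\Big|\le a_0|x|/r'.
\]
We compare $\pm W$ with
\[
b=a_0(1+t/r')(r'^2+|x|^2)^{1/2}+C_2a_0t\log K.
\]
We have $|W|<b$ for $t=0$ and for $L\le|x|\le2L$. At a first contact point $\pm\int k\,EW\le\int k\,Eb\le Ca_0\log K$, and the viscous term is at most $Ca_0$. For large $C_2$ this contradicts $\pm W_t\ge b_t$.

So $|W|\le Ca_0(|x|+r'\log K)$ on $B_{2L}$. Outside this ball, with $\tilde w$ in place of $w$, Taylor's formula gives $|W|\le C(a_0|x|+N|x|^{1+\alpha})$. It follows that
\begin{equation}\label{middle}
I_r\le C\lambda^{-2}K^{\alpha-1}(\log K)\,N+C_*\lambda^{-2}K^2.
\end{equation}

\emph{Step 5. Conclusion.} We apply these bounds to the first and second derivatives of the function which generates a Littlewood--Paley decomposition. Summation over the dyadic scales gives $[\nabla w(\cdot,t_1)]_{\alpha,B_{\rho'/2}}\le C\sup I_r$. Therefore $\|\Gamma(t_1)\|_\alpha\le C\sup I_r+C_*$, with the supremum over all charts. Now we choose $\delta$ by \eqref{small}, then $K$ by \eqref{middle}, then $\kappa$ by \eqref{large} and \eqref{small}, and obtain $\|\Gamma(t_1)\|_\alpha\le N/4+C_*$. For large $N$ this is the claim.

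Apart from Lemma \ref{tension} we have only used upper and lower bounds for $\sigma$. If $1\le\sigma\le1+\delta$, then that Lemma is trivial with $\lambda_\delta=1$. This proves the last statement.
\end{proof}

\section{Estimate of the dissipation and of the curvature}
In this section and the next we assume that $\|\Gamma_\eps(t)\|_\alpha\le N$ on $[0,T]$ and that $\eps$ is small. Constants may now depend on $N$, $T$ and the data. By \eqref{max} we have $m\le u_\eps\le M$, and \eqref{A} holds for any $\kappa$ with a suitable $\rho$ and a larger $N$.

\begin{lemma}\label{curvature}
We have
\[
\int_0^T\Big(\E(p(u),u)+\int_{\R^d}|\nabla v|^2+\int_\Gamma|\nabla_\Gamma\nu|^2\Big)\le C,\qquad\|v-v_r\|_{L^2(G_T)}\le Cr^{1/2}.
\]
\end{lemma}
\begin{proof}
We take $\eta=u^2$ and $\varphi=1$ in \eqref{regent}. The term with $H^2$ has a good sign, so that
\begin{equation}\label{L2}
\int_{\Gamma(t)}u^2+2m\int_0^t\E(p(u),u)\le\int_{\Gamma_0}u_{0\eps}^2+Ct.
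\end{equation}
Let $Z(t)=1+\E(p,p)^{1/2}$, which is bounded in $L^2(0,T)$. By \eqref{bulk} and \eqref{div} we have $\|\nabla v\|_{L^2}\le CZ$. Since $v$ is bounded away from $\Gamma$, the same bound holds locally in $H^1$. The estimate for $v-v_r$ follows from \eqref{odd} and \eqref{CS} with $\beta=1$.

For the curvature we use finitely many charts with small $\kappa$, and we write $h=y-x$. Since $\nabla_xEw=-\nabla^2w(x)h$, differentiation of \eqref{V} gives
\[
\nabla\V=-(v'\cdot\nabla)\nabla w+\pv\int\nabla_xk\,Ew\,dy+O(1).
\]
No local term appears, because the leading part of $k\,Ew$ is even in $h$. For $a\in\R^n$ let $K_a(h)=(1+|a|^2)^{1/2}(|h|^2+(a\cdot h)^2)^{-d/2}$. This is the kernel of the operator $\Lambda$ on the hyperplane with slope $a$, which we call $\Lambda_a$. With $a=\nabla w(x)$ we have
\[
\nabla_xk=-\sigma(x)\nabla K_a(h)+O\big((|p(y)-p(x)|+|h|^\alpha)|h|^{-d-1}\big).
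\]
Since $|Ew|\le C|h|^{1+\alpha}$, the error contributes at most $CZ$ in $L^2$ by \eqref{CS}. Integration by parts in $h$ shows $-\,\pv\int_{\R^n}\nabla K_a\,Eg\,dh=-\Lambda_a\nabla g$ for $g\in C_c^\infty(\R^n)$.

Now let $\tilde w=\zeta_1w$ with $\zeta_1=\zeta(\cdot/\rho')$, and let $g=\nabla\tilde w$. The difference $E\tilde w-\zeta_1(x)Ew$ is a quadratic form in $h$ up to $O(|h|^{2+\alpha})$, so its integral against the odd kernel $\nabla K_a$ is bounded. Extending $\sigma$ and $\nabla w$ with the same bounds, we get on $\R^n$
\begin{equation}\label{geq}
g_t+(v'\cdot\nabla)g+\sigma\Lambda_{\nabla w(x)}g=\eps\nabla(\Delta\tilde w+e_{ij}\partial_{ij}\tilde w+F_1)+F_2.
\end{equation}
Here $F_1$ has compact support and is bounded in $C^\alpha$, and $\|F_2\|_{L^2}\le CZ$. We test \eqref{geq} with $\Lambda_0g$ and treat the terms one by one.

The symbol of $\Lambda_a$ is that of $\Lambda_0$ times $\big(1-(a\cdot\xi)^2/((1+|a|^2)|\xi|^2)\big)^{1/2}$. Expanding the root in products of Riesz transforms gives $\|(\Lambda_{\nabla w(x)}-\Lambda_0)g\|_{L^2}\le C(n)\kappa\|\Lambda_0g\|_{L^2}$. So the third term contributes at least $c\|\nabla g\|_{L^2}^2$.

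For the drift let $\mathbf g(y,s)$ be the harmonic extension of a component of $g$ to $s>0$, so that $|\nabla\mathbf g|\le Cs^{\alpha-1}$. Let $\mathbf v$ be a cut-off of $(v'(y,w(y)+s),0)$. The tensor $\nabla\mathbf g\otimes\nabla\mathbf g-\frac12|\nabla\mathbf g|^2I$ is divergence free. Since $\alpha>\frac34$, this gives
\[
\Big|\int(v'\cdot\nabla)g\cdot\Lambda_0g\Big|\le C\iint|\nabla\mathbf v|\,s^{2\alpha-2}\,dy\,ds\le CZ.
\]

Finally $\|e_{ij}\partial_{ij}\tilde w\|_{\dot H^{1/2}}\le C(n)\kappa\|\tilde w\|_{\dot H^{5/2}}+C\|\nabla g\|_{L^2}$. So the viscous terms contribute at most $C\eps(1+\|\nabla g\|_{L^2}^2)$. Altogether
\[
\frac d{dt}\int g\cdot\Lambda_0g+c\|\nabla g\|_{L^2}^2\le CZ^2.
\]
The first integral is bounded at all times because $g$ is bounded in $C^\alpha$. This proves the Lemma.
\end{proof}

\section{Strong convergence of the densities}
By \eqref{haus} a subsequence of $\Gamma_\eps$ converges to a family $\Gamma$, and in charts $w_\eps\to w$ in $C^{1,\gamma}$ for $\gamma<\alpha$, uniformly in time. The cylinder $Q_r$ contains all points of $G_T$ with $|x-x_1|\le r/2$ and $0\le t_1-t\le cr/\log(1/r)$. So by Lemma \ref{tension} and the Arzel\`a--Ascoli argument we may assume that $p(u_\eps)$ converges, locally uniformly for $t>0$, to a continuous function $p(y,t)$.

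Let $v$ and $B$ be formed with $\Gamma$ and the tension $\sigma=-p(y,t)$. Then $B_\eps\to B$ locally uniformly for $t>0$. By Lemma \ref{curvature}, $v_\eps\rightharpoonup v$ in $L^2(0,T;H^1_{loc})$, and the traces converge strongly in $L^2$ to the trace of $v$, because the truncated velocities converge. Moreover $\nabla^2w\in L^2$ and $w_t=Jv\cdot\nu$, and the last line of \eqref{regent} tends to zero after integration in time.

\begin{lemma}\label{strong}
A subsequence of $u_\eps$ converges almost everywhere in each chart.
\end{lemma}

We follow the kinetic method of \cite{Pe}, \cite{PD}, with a commutator as in \cite{CET} and the splitting of $\Lambda$ from \cite{Al}, \cite{CJ}. The new point is that the commutators are controlled by the nonlocal dissipation, up to a logarithm which is harmless along a suitable sequence of scales.

\begin{proof}
\emph{Step 1. The Young measure.} Let $\chi(y,t,\xi)$ be the weak limit of $1_{u_\eps>\xi}$. We have to show that $W=\int\chi(1-\chi)\,d\xi$ vanishes. We suppress $t$, and we let $U(y)$ denote random variables with $\operatorname{Prob}(U(y)>\xi)=\chi(y,\xi)$, independent for different points. Then $p(U(y))=p(y)$ almost surely. Hence $U(y)$ and $U(y')$ are ordered if $p(y)\ne p(y')$, and
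\[
\D(y,y'):=|p(y)-p(y')|\,\Ex|U(y)-U(y')|=(p(y)-p(y'))(\Ex U(y)-\Ex U(y')).
\]
We pass to the limit in \eqref{L2} away from the diagonal and find that $\D(y,y')|y-y'|^{-d}$ is integrable in $(y,y',t)$. In particular $\int_0^T\E(p,p)<\infty$, and the integral $\omega(s)$ of $\D|y-y'|^{-d}$ over $|y-y'|<8s$ tends to zero as $s\to0$. For finitely many points $y_i$ we have
\begin{equation}\label{mono}
\osc_ip(y_i)\cdot\Ex\osc_iU(y_i)\le\sum_{i<j}\D(y_i,y_j),
\end{equation}
because the largest and the smallest $U(y_i)$ realize both oscillations.

\emph{Step 2. The kinetic equation.} We work in a chart and put $\mathbf c(y,\xi)=(v+f_u(\cdot,\xi))'$. We use \eqref{regent} with $\eta=(u-\xi)_+$, for which $\Theta=\xi1_{u>\xi}$, together with the convexity inequality $1_{u>\xi}\Lambda^{<\ell}p(u)\ge\Lambda^{<\ell}(p(u)-p(\xi))_+$. We let $\eps\to0$ and differentiate in $\xi$. For each small $\ell$ this gives a measure $\mathfrak m\ge0$, supported in $m\le\xi\le M$, with
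\begin{equation}\label{kin}
\partial_t(J\chi)+\nabla\cdot(J\mathbf c\chi)=\partial_\xi\Big(\xi J\big(\chi Y+\Lambda^{<\ell}(p-p(\xi))_+\big)+\mathfrak m\Big),\qquad Y=\Lambda^{>\ell}p+B.
\end{equation}
The choice $\eta=1$ and the fact that $f_u(\cdot,\xi)$ is divergence free give
\begin{equation}\label{area}
\partial_tJ+\nabla\cdot(J\mathbf c)=J(Y+\Lambda^{<\ell}p).
\end{equation}

Let $\varrho_x(y)=\delta^{-n}\varrho((x-y)/\delta)$ be a standard mollifier, and choose $\ell=\delta^{8/5}$. We write $[g](x)=\int\varrho_xJg\,dy$ and $\tilde\chi=[\chi]/[1]$, and we let $\vartheta_x=-\partial_\xi\tilde\chi$, which is a probability measure. We define the commutators
\[
F=[\mathbf c\chi]-[\mathbf c]\tilde\chi,\qquad\Pi_1=[\chi Y]-\tilde\chi[Y],\qquad\Pi_2=[\Lambda^{<\ell}(p-p(\xi))_+]-\tilde\chi[\Lambda^{<\ell}p].
\]
We mollify \eqref{kin} and \eqref{area}. With $\bar Y=[Y+\Lambda^{<\ell}p]$, the function $\tilde W=\tilde\chi(1-\tilde\chi)$ then satisfies
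\[
\partial_t([1]\tilde W)+\nabla\cdot([\mathbf c]\tilde W)-\partial_\xi(\xi\bar Y\tilde W)=(1-2\tilde\chi)\big(-\nabla\cdot F+\partial_\xi(\xi\Pi_1+\xi\Pi_2+\mathfrak m_\delta)\big),
\]
where $\mathfrak m_\delta\ge0$. Integration in $\xi$ yields
\begin{equation}\label{ren}
\partial_t\!\int[1]\tilde W\,d\xi+\nabla\cdot\!\int\big([\mathbf c]\tilde W+(1-2\tilde\chi)F\big)d\xi\le-2\int F\cdot\nabla\tilde\chi\,d\xi-2\int\xi(\Pi_1+\Pi_2)\,d\vartheta_x.
\end{equation}
The chain rule is justified by a further mollification in $t$ and $\xi$ with even kernels, which is removed first in $t$ and then in $\xi$. Accordingly $\chi$ is taken to be the mean of its one-sided limits at jumps in $\xi$.

We fix a test function $\varphi\ge0$ with compact support in the chart and in $t>0$, and a small $s>0$. We call a term \emph{negligible} if the upper limit, as $\delta\to0$, of the absolute value of its integral against $\varphi$ is at most $C(\omega(s)+s^{\alpha-1/2})$. By $\av$ we denote the average over $B_{4\delta}(x)$ in all primed variables. By Fubini's theorem
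\[
\mathcal P=\int_{|y-x|<3s}\frac{\av(\D(y,y')+\D(y',y''))}{(\delta+|x-y|)^d}\,dy+\av\int_{|y-y'|<2s}\frac{\D(y,y')}{|y-y'|^d}\,dy
\]
is negligible.

\emph{Step 3. The term with $F$.} We have $|F|\le C\av|\mathbf c(y')-\mathbf c(y'')|$ and $\int|\nabla\tilde\chi|\,d\xi\le C\theta/\delta$, where
\[
\theta=\av\int|\chi(y',\xi)-\chi(y'',\xi)|\,d\xi\le\av\Ex|U(y')-U(y'')|.
\]
The function $\theta$ is bounded and tends to zero almost everywhere. Let $v\{g\}$ be the velocity \eqref{v} with $g$ in place of $\sigma$. We split $v=\bar\sigma v\{1\}+v\{g\}$ with $\bar\sigma=\av\sigma(y')$ and $g=\sigma-\bar\sigma$.

The field $v\{1\}$ is the Stokes single layer potential of $-H\nu\in L^2$. Smooth odd kernels which are homogeneous of degree $-n$ define bounded operators on $L^2$ of a Lipschitz hypersurface \cite{CMM}, \cite{CDM}. So $v\{1\}$ belongs to $L^2(0,T;H^1(\Gamma))$, as does $\nu$. By Poincar\'e's inequality and $\theta\to0$, the contributions of $\bar\sigma v\{1\}$ and of $f_u$ tend to zero.

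We split $v\{g\}$ at the scales $\delta$ and $\delta^4$. The part $v_\delta\{g\}$ oscillates on $B_{4\delta}(x)$ by at most $C\delta\int_\Gamma|g(y)|(\delta+|x-y|)^{-d}dy$. By \eqref{mono} its contribution is at most $C\mathcal P+C\theta/s$. The part $(v-v_{\delta^4})\{g\}$ has $L^2$ norm $O(\delta^2)$, so its contribution tends to zero. The kernel of the middle part has $L^1$ norm $O(\log(1/\delta))$. By \eqref{mono} this part contributes at most $C\delta^{-1}\log(1/\delta)\av\D(y',y'')$, with averages over $B_{8\delta}(x)$. The integral of this expression is bounded by $Ce(\delta)\log(1/\delta)$, where
\[
e(\delta)=\delta^{-d}\int_0^T\!\!\iint_{|y-y'|<16\delta}\D(y,y').
\]
Now $\int_0^1e(\delta)\,d\delta/\delta<\infty$ by Step 1, while $1/(\delta\log(1/\delta))$ is not integrable at $0$. Hence $e(\delta)\log(1/\delta)\to0$ along a sequence $\delta\to0$. Along this sequence $\int F\cdot\nabla\tilde\chi\,d\xi$ is negligible.

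\emph{Step 4. The term with $\Pi_2$.} We move $\Lambda^{<\ell}$ onto $\varrho_x$. By Taylor's formula and \eqref{odd}, $|\Lambda^{<\ell}\varrho_x|\le C\delta^{-n}(\ell\delta^{-2}+\ell^\alpha\delta^{-1})$. Therefore
\[
\int|\Pi_2|\,d\vartheta_x\le C\delta^{-2/5}\av|p(y')-p(y'')|.
\]
Since $\int_0^T\E(p,p)<\infty$, the integral of the right hand side is $O(\delta^{1/10})$.

\emph{Step 5. The term with $\Pi_1$.} Let $U',U''$ be further independent variables with law $\vartheta_x$. Then
\begin{gather*}
\int\xi\Pi_1\,d\vartheta_x=\int_\Gamma\varrho_x(y)Y(y)\,\Ex G_x(U(y))\,dy,\\
G_x(\xi)=\tfrac12\Ex\big(U'\sign(\xi-U')\big)-\tfrac12\Ex\big(U'\sign(U''-U')\big)=\tfrac12\,\xi\,\Ex\sign(\xi-U')+g_x(\xi),
\end{gather*}
where $g_x(\xi)=\frac14\Ex|U'-U''|-\frac12\Ex|\xi-U'|$. The function $g_x$ is Lipschitz continuous with constant $\frac12$, and $|g_x(\xi)|\le\Ex|\xi-U'|$.

Since $\int G_x\,d\vartheta_x=0$, the continuous function $\Lambda^{>s}p+B$ contributes $o(1)$. So we may replace $Y$ by $\Lambda'p$, where $\Lambda'=\Lambda^{<s}-\Lambda^{<\ell}$ has a bounded nonnegative symmetric kernel. Let
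\[
P(y)=\int_m^{U(y)}\xi\,p'(\xi)\,d\xi,\qquad P_x(y)=\int_m^{U(y)}g_x(\xi)\,p'(\xi)\,d\xi.
\]
Both are Lipschitz functions of $p(y)$, and in particular they are not random. For every Lipschitz function $g$ we have
\[
\Big|g(\xi_1)(p(\xi_1)-p(\xi_2))-\int_{\xi_2}^{\xi_1}g\,p'\Big|\le\operatorname{Lip}(g)\,|p(\xi_1)-p(\xi_2)||\xi_1-\xi_2|.
\]
So with an error $O(\mathcal P)$ we may replace $U\Lambda'p$ by $\Lambda'P$ and $g_x(U)\Lambda'p$ by $\Lambda'P_x$.

We have $\int_\Gamma\varrho_x\Lambda'P_x=\int_\Gamma(P_x-\av P_x(y'))\Lambda'\varrho_x$. Here $\Lambda'\varrho_x$ is supported in $|y-x|<3s$ and is bounded by $C(\delta+|x-y|)^{-d}$. By \eqref{mono},
\[
|P_x(y)-\av P_x(y')|\le C\av(\D(y,y')+\D(y',y'')).
\]
So this term is $O(\mathcal P)$ as well.

It remains to treat the term with $\Lambda'P$. We integrate it against $\varphi$ in $x$ and use the antisymmetry of $S(y,y')=\Ex\sign(U(y)-U(y'))$. With $P^h=P(\cdot+h)$ we obtain
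\begin{gather*}
\frac14\int_{|h|<2\delta}\int_\Gamma a_h(y)S(y,y+h)\big(\Lambda'P(y)-\Lambda'P(y+h)\big)\,dy\,dh,\\
a_h(y)=J(y+h)\int\frac{\varphi(x)}{[1](x)}\varrho_x(y)\varrho_x(y+h)\,dx\ge0,\qquad\|a_h\|_{C^\alpha}\le C\delta^{-n}.
\end{gather*}
A shift by $h$ changes distances on $\Gamma$ and the area element by factors $1+O(\delta^\alpha)$. By \eqref{CS} with $\beta=0$, we may therefore replace $\Lambda'P(y+h)$ by $\Lambda'P^h(y)$ with a total error $O(\delta^\alpha\ell^{-1/2})=O(\delta^{1/10})$. Since $|S|\le1$ and $S\,(P-P^h)=|P-P^h|$, Kato's inequality $S\,\Lambda'(P-P^h)\ge\Lambda'|P-P^h|$ holds. Finally the symmetry of $\Lambda'$ and \eqref{CS} with $\beta=\alpha$ give
\[
\Big|\int_\Gamma a_h\Lambda'|P-P^h|\Big|\le C\delta^{-n}s^{\alpha-1/2}\E(p,p)^{1/2}.
\]
Thus the integral of $\int\xi\Pi_1\,d\vartheta_x$ against $\varphi$ is nonnegative up to negligible terms.

\emph{Step 6. Conclusion.} In \eqref{ren} we let $\delta\to0$ along the sequence of Step 3, and then $s\to0$. We find
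\[
\partial_t(JW)+\nabla\cdot\int J\mathbf c\,\chi(1-\chi)\,d\xi\le0
\]
in every chart. A partition of unity in $\R^d\times(0,T)$ shows that $\int_{\Gamma(t)}W$ is nonincreasing. By \eqref{regent} with $\eta=u$ we have $\Ex U(t)\rightharpoonup u_0$ as $t\to0$, and by \eqref{L2} we have $\int_{\Gamma(t)}\Ex U^2\le\int_{\Gamma_0}u_0^2+Ct$ for almost all $t$. So the integral of the variance of $U$ tends to zero as $t\to0$. Since $W^2$ is bounded by the variance, $W=0$.
\end{proof}

\section{Existence for the coupled problem}
\begin{theorem}\label{existence}
Let Assumptions \ref{ass} hold. Then there are $T^*\in(0,\infty]$ and an entropy solution of \eqref{pde}, \eqref{stokes} on $[0,T^*)$ with the following properties.
\begin{enumerate}
\item[(i)] For $T<T^*$ we have $\sup_{[0,T]}\|\Gamma(t)\|_\alpha<\infty$ and $\nabla_\Gamma\nu\in L^2(G_T)$.
\item[(ii)] The tension $\sigma(u)$ agrees almost everywhere with a continuous function on $G_{T^*}$.
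\item[(iii)] If $T^*<\infty$, then $\sup_{t<T^*}\|\Gamma(t)\|_\gamma=\infty$ for every $\gamma>\frac12$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\frac12<\gamma<\alpha$, and let $K$ and $T_0$ be given. Suppose that $\|\Gamma_\eps(t)\|_\gamma\le K$ on $[0,T]$ with $T\le T_0$. By Lemma \ref{divlemma} and \eqref{max}, the first three conditions in \eqref{A} hold for any $\kappa$, with $\rho=\min\{1,(\kappa/K)^{1/\gamma}\}$. For small $\eps$, Lemma \ref{interface} gives $\|\Gamma_\eps(t)\|_\alpha\le N(K,T_0)$ on $[0,T]$. By \eqref{haus} and compactness, $t\mapsto\|\Gamma_\eps(t)\|_\gamma$ then has a modulus of continuity on $[0,T]$ which depends neither on $\eps$ nor on $T$. Together with Lemma \ref{local} this yields $\tau_0=\tau_0(K,T_0)\in(0,1)$ such that, for small $\eps$ and $T\le T_0-1$,
\begin{equation}\label{ext}
\sup_{[0,T]}\|\Gamma_\eps(t)\|_\gamma\le K-1\quad\Longrightarrow\quad\sup_{[0,T+\tau_0]}\|\Gamma_\eps(t)\|_\alpha\le N(K,T_0).
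\end{equation}

For integers $j>\|\Gamma_0\|_\alpha$ let $T_j^\eps\le\infty$ be the first time at which $\|\Gamma_\eps\|_\alpha=j$. We choose a sequence $\eps\to0$ along which all $T_j^\eps$ converge in $[0,\infty]$, and we let $T^*$ be the supremum of the limits. By \eqref{ext} with $T=0$ we have $T^*>0$. Sections 7 and 8 apply on $[0,T]$ for each $T<T^*$. A diagonal subsequence converges to a triple $(\Gamma,u,v)$ which satisfies (i), (ii) and conditions (a) to (c) of Definition \ref{entropy}.

To obtain \eqref{ent} we pass to the limit in \eqref{regent}. Only the term $\E(p(u),\Theta(u)\varphi)$ needs an argument. Its integrand is $\frac14|z|^{-d}$ times
\[
(p(x)-p(y))(\Theta(x)-\Theta(y))(\varphi(x)+\varphi(y))+(p(x)-p(y))(\varphi(x)-\varphi(y))(\Theta(x)+\Theta(y)).
\]
The first part is nonnegative, and Fatou's lemma gives the required inequality. The second part converges, since by \eqref{CS} the set $|z|<r$ contributes $O(r^{1/2})$ uniformly in $\eps$.

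It suffices to prove (iii) for $\gamma<\alpha$. Suppose that $T^*<\infty$ and $\|\Gamma(t)\|_\gamma\le K-2$ for $t<T^*$. Take $T_0=T^*+1$ and $T<T^*$ with $T+\tau_0>T^*$. We have $\|\Gamma_\eps\|_\gamma\to\|\Gamma\|_\gamma$ uniformly on $[0,T]$. So \eqref{ext} gives $T_j^\eps\ge T+\tau_0$ for $j>N(K,T_0)$ and small $\eps$. This contradicts the definition of $T^*$.
\end{proof}

\begin{cor}
If the solution of Theorem \ref{existence} has a jump with one-sided values $u^-$ and $u^+$ at a positive time, then $\sigma$ is constant between $u^-$ and $u^+$. If $\sigma$ is strictly decreasing, then $u$ is continuous on $G_{T^*}$, for every flux and also for discontinuous $u_0$.
\end{cor}

\begin{remark}\rm
Shocks do occur when $\sigma$ is constant on an interval. Let $\Gamma_0$ be a sphere and let $u_0$ take its values in that interval. Then $v=0$, $\Gamma(t)=\Gamma_0$ and the solution of \cite{BL}, \cite{DKM} on the fixed sphere form an entropy solution. For a Burgers type flux it develops shocks from smooth data.
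\end{remark}

\section{Global existence for nearly round drops}
A constant factor in $\sigma$ can be absorbed in the time scale and in $f$. So the next result applies whenever the relative variation of the tension is small. There is no restriction on the size of $u_0$ or of $f$.

\begin{theorem}\label{global}
For each $K_0$ there is $\delta_1=\delta_1(n,K_0)>0$ with the following property. Let Assumptions \ref{ass} hold, let $\Gamma_0$ enclose the same volume as the unit sphere $S^n$, and let
\[
\|\Gamma_0\|_1\le K_0,\qquad|\Gamma_0|\le|S^n|+\delta_1,\qquad1\le\sigma\le1+\delta_1.
\]
Then $T^*=\infty$ in Theorem \ref{existence}, and $\sup_{t\ge0}\|\Gamma(t)\|_\alpha\le C(n,K_0)$.
\end{theorem}
\begin{proof}
Let $\delta_1\le\delta_0$, and take $\kappa$ from the last statement of Lemma \ref{interface}. Choose $\rho$ such that $S^n$ is $(\kappa/4,4\rho)$-flat, and put $A_0=2|S^n|$. The Lemma provides $N=N(n,K_0)\ge\|\Gamma_0\|_\alpha$. By compactness and the equality case of the isoperimetric inequality there is $\delta_2\in(0,1)$ with the following property. A connected $\Gamma$ with $\|\Gamma\|_\alpha\le N$ is $(\kappa/2,2\rho)$-flat if its area is at most $|S^n|+\delta_2$ and its enclosed volume is within $\delta_2$ of that of $S^n$.

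The function
\[
\eta(u)=u\int_u^\infty\frac{\sigma(\xi)}{\xi^2}\,d\xi
\]
is convex and satisfies $1\le\eta\le1+\delta_1$ and $\Theta=-\sigma$. By \eqref{regent} with $\varphi=1$ and by \eqref{bulk}, the energy $\int_{\Gamma_\eps}\eta(u_\eps)$ is nonincreasing. Hence $|\Gamma_\eps(t)|\le(1+\delta_1)|\Gamma_0|\le|S^n|+\delta_2$ if $\delta_1$ is small.

Now fix $T<\infty$. As long as $t\le T$ and $\Gamma_\eps$ has been $(\kappa,\rho)$-flat, we have $\|\Gamma_\eps(t)\|_\alpha\le N$. The enclosed volume has the derivative $-\eps\int_\Gamma H$, so by Lemma \ref{curvature} it changes by at most $C(T)\eps$. For small $\eps$ the surface is therefore even $(\kappa/2,2\rho)$-flat. By continuity it stays so on $[0,T]$. Hence $T^*\ge T$ and $\|\Gamma(t)\|_\alpha\le N$ for $t<T$, and $T$ was arbitrary.
\end{proof}

\end{document}
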